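\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\SD}{\mathrm{SD}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sd}{Sd}
\newcommand{\ttr}{\mathrm{tt}}
\newcommand{\wtt}{\mathrm{wtt}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{Minimal indices and truth-table completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer showed in 1972 that the set of minimal indices of an acceptable numbering is Turing equivalent to $\emptyset''$, and asked whether it is truth-table equivalent to $\emptyset''$. We show that in general it is not. There is an acceptable numbering whose set of minimal indices is not truth-table above $\emptyset'$, and not weak truth-table above $\emptyset''$. On the other hand, the answer is positive for every Kolmogorov numbering. We also settle Schaefer's corresponding question about shortest descriptions, with the same outcome. The negative results use a colouring argument resembling one that Greenberg, Miller and Nies used for compression functions.
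\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{numbering} is a partial computable function $\phi$ of two variables whose sections $\phi_0,\phi_1,\dots$ include every partial computable function of one variable. It is \emph{acceptable} if for each partial computable $\eta$ of two variables there is a computable \emph{translation} $t$ with $\eta_i=\phi_{t(i)}$ for all $i$. Acceptable numberings are the abstract form of programming languages. Any two of them are computably isomorphic, so it is rarely necessary to say which one is in use.

Questions about the size of programs are an exception, because an isomorphism need not respect order. The set of programs that cannot be shortened depends on the numbering. Its Turing degree, however, does not.

Is the same true of its truth-table degree? We will see that it is not, and that even the weak truth-table degree varies. We will also see that the variation disappears among the numberings in which programs are as short as possible, up to a constant number of bits.

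\subsection*{Minimal indices}

\begin{defn}
The set of \emph{minimal indices} of a numbering $\phi$ is
\[
\MIN_\phi=\{e:(\forall i<e)\ \phi_i\ne\phi_e\}.
\]
\end{defn}

This set is $\Sigma^0_2$, so it is many-one reducible to $\emptyset''$. Meyer~\cite{Meyer} proved that $\MIN_\phi\equiv_\Tur\emptyset''$ for every acceptable $\phi$, and asked whether Turing equivalence can be improved to truth-table equivalence. Kinber~\cite{Kinber} constructed one acceptable numbering for which it can. Fenner and Schaefer~\cite{FS} showed that $\emptyset'$ is never bounded truth-table reducible to $\MIN_\phi$. The general question is discussed in Schaefer's survey~\cite{Schaefer}, and later in~\cite{Teutsch,TZ}. To our knowledge it has remained open, as have the two weaker questions of whether $\emptyset'\le_\ttr\MIN_\phi$ and whether $\emptyset''\le_\wtt\MIN_\phi$ for all acceptable $\phi$.

\subsection*{Shortest descriptions}

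There is a simpler variant, in which a program is judged by a single output.

\begin{defn}
The set of \emph{shortest descriptions} of $\phi$ is
\[
\SD_\phi=\{e:\phi_e(0)\text{ is defined, and no }i<e\text{ has }\phi_i(0)=\phi_e(0)\}.
\]
\end{defn}

This is a difference of c.e.\ sets, so $\SD_\phi\le_\ttr\emptyset'$. For acceptable $\phi$ it is weak truth-table equivalent to $\emptyset'$, and Schaefer~\cite{Schaefer} asked whether it is always truth-table equivalent to $\emptyset'$. One numbering answers all of these questions in the negative.

\begin{thm}\label{thm:negative}
There is an acceptable numbering $\phi$ such that
\begin{enumerate}
\item[(a)] $\emptyset'\nleqslant_\ttr\MIN_\phi$;
\item[(b)] $\emptyset''\nleqslant_\wtt\MIN_\phi$;
\item[(c)] $\emptyset'\nleqslant_\ttr\SD_\phi$.
\end{enumerate}
\end{thm}

Either of (a) and (b) answers Meyer's question. Neither can be strengthened to the next weaker reducibility, since $\emptyset'\le_\wtt\MIN_\phi$ and $\emptyset''\le_\Tur\MIN_\phi$ always hold (see~\cite{Meyer,Schaefer}).

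\subsection*{Kolmogorov numberings}

An acceptable numbering is a \emph{Kolmogorov numbering} if each translation can be chosen so that $t(i)\le C(i+1)$ for some constant $C$. These are the numberings used to define plain Kolmogorov complexity. Schaefer~\cite{Schaefer} built a particular Kolmogorov numbering whose set of minimal indices is truth-table equivalent to $\emptyset''$. We show that they all have this property.

\begin{thm}\label{thm:positive}
If $\phi$ is a Kolmogorov numbering, then $\MIN_\phi\equiv_\ttr\emptyset''$ and $\SD_\phi\equiv_\ttr\emptyset'$.
\end{thm}

The closest earlier result is Kummer's theorem~\cite{Kummer} that the set of strings which are random for plain complexity is always truth-table complete. From his proof we take the observation that a density can rise by a fixed amount only boundedly often. His reduction locates its queries by waiting for events in an enumeration. For minimal indices the relevant events are $\Sigma^0_2$, so that method would give queries that only $\emptyset'$ can find. In Section~\ref{sec:kolmogorov} we give a coding whose queries are fixed in advance.

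\begin{figure}[ht]
\begin{tabular}{l|l|l}
 & acceptable $\phi$ & Kolmogorov $\phi$\\ \hline
$\emptyset''\le_\Tur\MIN_\phi$ & always \cite{Meyer} & always\\
$\emptyset''\le_\wtt\MIN_\phi$ & can fail (Thm.~\ref{thm:negative}) & always (Thm.~\ref{thm:positive})\\
$\emptyset''\le_\ttr\MIN_\phi$ & can fail (Thm.~\ref{thm:negative}) & always (Thm.~\ref{thm:positive})\\
$\emptyset'\le_\ttr\MIN_\phi$ & can fail (Thm.~\ref{thm:negative}) & always (Thm.~\ref{thm:positive})\\
$\emptyset'\le_\ttr\SD_\phi$ & can fail (Thm.~\ref{thm:negative}) & always (Thm.~\ref{thm:positive})
\end{tabular}
\caption{Reductions to minimal indices and shortest descriptions.}\label{fig:summary}
\end{figure}

Figure~\ref{fig:summary} collects the results. The translations into the numbering of Theorem~\ref{thm:negative} grow extremely fast, and we do not know what happens for intermediate rates, such as polynomially bounded translations.

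\subsection*{Spare room and colourings}

The proof of Theorem~\ref{thm:negative} shares its use of spare room with arguments of Greenberg, Miller and Nies~\cite[Sections 2.1 and 3]{GMN}. They wish to predict the output of a functional on a compression function, without knowing which finite approximation to that function is correct. They first arrange for spare room, for instance by choosing a universal machine that uses only a small share of its programs. Several approximations can then be merged into one. They colour the merged approximations by the output of the functional, and a Ramsey-type lemma yields one colour that is available whichever approximation is correct. That colour is the prediction.

We do something similar with indices. Each function that the numbering must contain is placed in a large block of otherwise unused indices. We colour the subsets of the block by their effect on a given reduction. Ramsey's theorem yields one colour that is available whether or not the function already has a smaller index, and we use the spare indices to reach that colour. Two further difficulties arise. The spare indices must respond to a $\Sigma^0_2$ event, while smaller indices may be imitating them. Also, a reduction can read any number of blocks, although the size of each block is fixed beforehand.

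Section~\ref{sec:blocks} treats one block for truth-table reductions. Section~\ref{sec:limit} is an elaboration for weak truth-table reductions, where the colouring is known only in the limit. Section~\ref{sec:numbering} assembles the numbering.

Spare room has been used against reductions before. Muchnik~\cite{MP} constructed a universal prefix-free machine whose overgraph is not truth-table complete, and his game argument was developed in~\cite{AFG,CDELM}. Milovanov~\cite{Milovanov} recently obtained a result of this kind for plain complexity and polynomial-time reductions. In those results the oracle is c.e.\ or co-c.e.

\subsection*{Notation}

We identify partial functions with their graphs. The empty function is $\emptyset$, the constant zero function is $\zero$, and $\alpha\rest\ell$ is the restriction of $\alpha$ to $[0,\ell)$. We fix a standard acceptable numbering $\psi$. Partial computable functions are \emph{given} and \emph{found} by means of $\psi$-indices.

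We write $\alpha[s]$ for the part of $\alpha$ enumerated by stage $s$; at most one pair is enumerated at each stage. If $\sigma$ is a finite function, then the stages $s$ with $\alpha[s]=\sigma$ form an interval, and
\begin{equation}\label{eq:finite}
\text{for all large }s,\qquad \alpha[s]=\sigma\iff\alpha=\sigma.
\end{equation}
The statement $\alpha\ne\beta$ is $\Sigma^0_2$. From a $\Sigma^0_2$ statement we can effectively find a computable sequence of bits whose $\liminf$ is $1$ if and only if the statement is true.

A truth-table reduction is a computable map from inputs to finite truth tables. A weak truth-table reduction is a Turing reduction whose use has a computable bound.

\section{Blocks with a predictable colour}\label{sec:blocks}

In this section and the next, $\bar\alpha=\alpha_0,\dots,\alpha_{r-1}$ stands for the functions that precede a block, and $\bar\gamma=\gamma_0,\dots,\gamma_{n-1}$ for the functions in the block. We call the numbers $a<n$ \emph{positions}, and we call a function \emph{new} if it does not occur in $\bar\alpha$.

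\begin{defn}
Let $\Min(\bar\gamma/\bar\alpha)$ be the set of positions $a$ such that $\gamma_a$ is not among $\bar\alpha,\gamma_0,\dots,\gamma_{a-1}$. Let $\Sd(\bar\gamma/\bar\alpha)$ be the set of positions $a$ such that $\gamma_a(0)$ is defined and is not the value at $0$ of any of $\bar\alpha,\gamma_0,\dots,\gamma_{a-1}$.
\end{defn}

Thus $|\Min(\bar\gamma/\bar\alpha)|$ is the number of distinct new functions in $\bar\gamma$. We cannot decide in advance which positions will belong to this set, but we will have some control over its size. By the following lemma, that is enough.

\begin{lem}\label{lem:ramsey}
From $k,K\ge1$ and $M\ge k(K-1)$ we can compute a number $n$ with the following property. If $|X|\ge n$ and $\chi$ is a $k$-colouring of the subsets of $X$, then there are $H\subseteq X$ of size $M$ and $G\subseteq[0,k(K-1)]$ of size $K$ such that $\chi$ is constant on $\{S\subseteq H:|S|\in G\}$.
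\end{lem}

\begin{proof}
Apply the finite Ramsey theorem once for each size up to $k(K-1)$. This gives $H$ such that, for $S\subseteq H$ of one of these sizes, $\chi(S)$ depends only on $|S|$. There are $k(K-1)+1$ sizes, so $K$ of them have the same colour.
\end{proof}

Suitable $H$ and $G$ can be found by search. Let $n_0(r,k)$ be the number given by the lemma for $k$ colours, $K=2$ and $M=k+r+1$.

\subsection{Shortest descriptions}

We begin with the easiest case.

\begin{prop}\label{prop:sd}
Suppose that we are given $\bar\alpha$ of length $r$, a partial computable $\theta$, and a $k$-colouring $\chi$ of the subsets of $[0,n)$, where $n\ge n_0(r,k)$. Then we can effectively find a list $\bar\gamma$ of length $n$ that includes $\theta$, together with the colour $\chi(\Sd(\bar\gamma/\bar\alpha))$.
\end{prop}

\begin{proof}
Take $H$ and $G=\{c,c'\}$ from Lemma~\ref{lem:ramsey}, with $c<c'\le k$. Positions outside $H$ receive the empty function. One position of $H$ receives $\theta$. The other $k+r$ are held in reserve.

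The \emph{count} at stage $s$ is the number of distinct values at $0$ produced so far in the block that are not the value at $0$ of any $\alpha_i[s]$. The \emph{target} is $c$ until $\theta(0)$ appears, and $c'$ from then on. Whenever the count is below the target, we bring it up to the target by defining unused reserves at $0$, with distinct values that have not yet been seen.

Apart from our own actions, the count can rise only when $\theta(0)$ appears, and then by at most one. So it never exceeds the target. At most $r$ of our values are ever taken by the $\alpha_i$, so at most $c'+r$ reserves are needed. In the limit, $\Sd(\bar\gamma/\bar\alpha)$ is a subset of $H$ whose size is $c$ or $c'$. Its colour is the common colour of all such sets, which we knew at the outset.
\end{proof}

\subsection{Minimal indices}

The statement that $\theta$ is new is $\Sigma^0_2$, so we must be able to withdraw our response to it infinitely often. We use finite functions, and withdraw one by extending it, in the manner of the released followers in Friedberg's enumeration without repetition~\cite{Friedberg}. If a finite function seems to occur in $\bar\alpha$, we leave it alone and use another one as well.

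\begin{lem}\label{lem:padding}
Suppose that we are given $\bar\alpha$ of length $r$, a computable sequence of numbers $d_t\le N$, and a chain $\sigma_1\subsetneq\sigma_2\subsetneq\cdots$ of finite functions with union $\sigma$. Let $m=N+r$. There is an effective procedure that builds functions $\beta_1,\dots,\beta_m$ in steps $t=0,1,\dots$ so that:
\begin{enumerate}
\item step $t$ consults only the members $\sigma_1,\dots,\sigma_{(t+1)m}$ of the chain, and after it each $\beta_j$ is one of these;
\item in the limit each $\beta_j$ is either $\sigma$ or a member of the chain, and the finite ones are pairwise distinct;
\item exactly $\liminf_t d_t$ of the $\beta_j$ are finite and new.
\end{enumerate}
\end{lem}

\begin{proof}
At step $0$ let $\beta_j=\sigma_j$. At step $t>0$, call $j$ \emph{clear} if the current $\beta_j$ differs from every $\alpha_i[t]$. The current $\beta_j$ will always be pairwise distinct, so at least $N$ of the $j$ are clear. Let $J_t\ge0$ be least such that exactly $d_t$ of $1,\dots,J_t$ are clear. For each $j>J_t$, extend $\beta_j$ to $\sigma_{tm+j}$. The subscripts of the current $\beta_j$ remain distinct modulo $m$.

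Let $J=\liminf_t J_t$. If $j>J$, then $\beta_j$ is extended infinitely often, so $\beta_j=\sigma$. If $j\le J$, then $\beta_j$ is eventually left alone. By~\eqref{eq:finite}, such a $j$ is clear at a late step if and only if $\beta_j$ is new. Let $u$ be the number of $j\le J$ for which $\beta_j$ is new. For all large $t$ we have $J_t\ge J$, and so $d_t\ge u$. For infinitely many $t$ we have $J_t=J$, and so $d_t=u$. Hence $u=\liminf_t d_t$.
\end{proof}

For numbers $c<c'$, we can effectively find a computable sequence with values in $\{c,c'-1\}$ such that
\begin{equation}\label{eq:dt}
\liminf_t d_t=\begin{cases}c'-1&\text{if $\theta$ is new},\\ c&\text{otherwise.}\end{cases}
\end{equation}
If we add $\liminf_t d_t$ further new functions to $\theta$, then the total number of new functions is $c'$ or $c$.

\begin{prop}\label{prop:min}
Suppose that $\bar\alpha$, $\theta$ and $\chi$ are given as in Proposition~\ref{prop:sd}, and that $\bar\alpha$ includes $\emptyset$ and $\zero$. Then we can effectively find a list $\bar\gamma$ of length $n$ that includes $\theta$, together with the colour $\chi(\Min(\bar\gamma/\bar\alpha))$.
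\end{prop}

\begin{proof}
Take $H$ and $c<c'\le k$ as before. Positions outside $H$ receive the empty function, and one position of $H$ receives $\theta$. Apply Lemma~\ref{lem:padding} to the list $\bar\alpha,\theta$ of length $r+1$, the sequence~\eqref{eq:dt} with $N=k-1$, and the chain $\sigma_\ell=\zero\rest\ell$. Place the resulting $k+r$ functions at the remaining positions of $H$.

Neither $\emptyset$ nor $\zero$ is new. So $\Min(\bar\gamma/\bar\alpha)\subseteq H$, and the block contains exactly $\liminf_t d_t$ new functions other than $\theta$. By~\eqref{eq:dt}, the size of $\Min(\bar\gamma/\bar\alpha)$ is $c$ or $c'$. Again its colour is known at the outset.
\end{proof}

\section{Colourings given in the limit}\label{sec:limit}

The table of a weak truth-table reduction can only be approximated, so the set $H$ may change many times. We can no longer commit one position to $\theta$ and the others to $\zero$. Instead every position will hold a part of $\theta$, so that the roles can be reassigned. The price is that $\theta$ may be finite, in which case Lemma~\ref{lem:padding} stalls. A second group of positions deals with that case.

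\begin{prop}\label{prop:limit}
There is a computable function $n_1$ with the following property. Suppose that we are given $\bar\alpha$ of length $r$, a partial computable $\theta$, and a computable sequence of $k$-colourings $\chi_s$ of the subsets of $[0,n)$, where $n\ge n_1(r,k)$. Then we can effectively find a list $\bar\gamma$ of length $n$ and a computable sequence of colours $\kappa_s$ such that, if $\chi_s$ converges to $\chi$, then $\bar\gamma$ includes $\theta$ and $\kappa_s$ converges to $\chi(\Min(\bar\gamma/\bar\alpha))$.
\end{prop}

\begin{proof}
Let
\begin{align*}
N&=k^2(r+3), & L&=2N+2r+1,\\
E&=L+2r(N+r+2L), & M&=3+N+r+NE.
\end{align*}
Let $n_1(r,k)$ exceed by one the number given by Lemma~\ref{lem:ramsey} for $k^2$ colours, $K=r+4$ and this $M$.

Write $\ell(s)=|\theta[s]|$, and let $\theta_\ell$ consist of the first $\ell$ pairs enumerated into $\theta$. At stage $s$ each position has a \emph{length}, which is at most $\ell(s)$ and never decreases. The function $\gamma_a$ is the union of the $\theta_\ell$, where $\ell$ ranges over the lengths of $a$.

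\medskip
At stage $0$, and whenever $\chi_s\ne\chi_{s-1}$, we \emph{restart}. We set $\ell_0=\ell(s)$ and raise every position to length $\ell_0$. We colour each $S\subseteq[1,n)$ by the pair $(\chi_s(S),\chi_s(S\cup\{0\}))$, and take $H\subseteq[1,n)$ and $G\subseteq[0,N]$ from Lemma~\ref{lem:ramsey}. Let $c<c'$ be the two least elements of $G$ and let $c''$ be the greatest. Put $m=c'-1+r$. Since $|G|=r+4$, we have
\begin{equation}\label{eq:gap}
m+3\le c''\le N.
\end{equation}
We divide $H$ into one \emph{copier}, a lower and an upper \emph{marker}, $m$ \emph{padders}, and at least $NE$ \emph{reserves}.

The following rules apply until the next restart. Position $0$ keeps length $\ell_0$. Each position outside $H\cup\{0\}$ has the length of its left neighbour. The copier has length $\ell(s)$. For $t\ge0$, \emph{epoch} $t$ consists of the stages at which
\[
\ell_0+(t+1)L\le\ell(s)<\ell_0+(t+2)L.
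\]
Before epoch $0$ nothing else happens, and we say that the block is \emph{dormant}.

When epoch $t$ begins, we raise the lower marker and all reserves to $\ell_0+tL$, and the upper marker to $\ell_0+(t+1)L$. All reserves are declared unused. The padders perform step $t$ of Lemma~\ref{lem:padding}, for the list $\bar\alpha$, the sequence~\eqref{eq:dt} with bound $c'-1$, and the chain $\sigma_\ell=\theta_{\ell_0+\ell}$. The required part of the chain is available because $m\le L$.

The \emph{count} at stage $s$ is the number of distinct lengths $\ell\ne\ell_0$ of positions in $H$ such that $\theta_\ell\ne\alpha_i[s]$ for all $i<r$. At each stage of an epoch, if the count is not $c''$, we make an \emph{adjustment}. First we raise all used reserves to the upper marker. Then we bring the count up to $c''$ by raising unused reserves to suitable lengths strictly between the markers, and we declare these reserves used.

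\begin{lem}\label{lem:adjust}
Every adjustment can be carried out, and each epoch has at most $E$ adjustments.
\end{lem}

\begin{proof}
After the first part of an adjustment, each reserve has the length of a marker. So the count is at most $m+3\le c''$, by~\eqref{eq:gap}. There are $2N+2r$ lengths strictly between the markers. At most $N+r$ of them belong to padders, and at most $r$ satisfy $\theta_\ell=\alpha_i[s]$ for some $i$. Each of the others adds one to the count when a reserve is raised to it. So there are enough lengths, and an adjustment needs at most $N$ unused reserves.

During epoch $t$, all lengths of positions in $H$ lie in a set $Y$ of size at most $N+r+2L$. It consists of the lengths of the padders and the interval $[\ell_0+tL,\ell_0+(t+2)L)$. After the first stage of the epoch, an adjustment is needed only if $\theta$ has just grown, or if the truth value of $\theta_\ell=\alpha_i[s]$ has just changed for some $\ell\in Y$ and $i<r$. The former happens at most $L-1$ times in the epoch. The latter happens at most twice for each pair $(\ell,i)$. So there are at most $L+2r|Y|\le E$ adjustments, and $NE$ reserves suffice.
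\end{proof}

We now define $\kappa_s$. If the block is dormant at stage $s$, compute the set $\Min$ for the current finite functions of the block over $\alpha_0[s],\dots,\alpha_{r-1}[s]$, and let $\kappa_s$ be its $\chi_s$-colour. Otherwise let $S$ consist of the first $c$ elements of $H$. Let $\kappa_s=\chi_s(S)$ if $\theta_{\ell_0}=\alpha_i[s]$ for some $i$, and let $\kappa_s=\chi_s(S\cup\{0\})$ if not.

\medskip
Suppose that $\chi_s$ converges to $\chi$, and consider the parameters chosen at the last restart. The copier computes $\theta$. If the block stays dormant forever, then $\theta$ and all the $\gamma_a$ are finite, and $\kappa_s$ has the correct limit by~\eqref{eq:finite}.

Suppose then that epoch $0$ begins. A position outside $H\cup\{0\}$ repeats its neighbour, so $\Min(\bar\gamma/\bar\alpha)\subseteq H\cup\{0\}$. The size of $\Min(\bar\gamma/\bar\alpha)\cap H$ is the number of distinct new functions in the block other than $\gamma_0=\theta_{\ell_0}$. We claim that this number belongs to $G$.

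If $\theta$ is infinite, then there are infinitely many epochs, and so the markers and reserves all compute $\theta$. By Lemma~\ref{lem:padding}, each padder computes either $\theta$ or a finite function other than $\gamma_0$, and the padders contribute exactly $\liminf_t d_t$ distinct new finite functions. By~\eqref{eq:dt}, the number is $c$ or $c'$.

If $\theta$ is finite, then there is a last epoch, and by Lemma~\ref{lem:adjust} all lengths settle. By~\eqref{eq:finite}, the number equals the count at all late stages, which is $c''$. This proves the claim.

By the choice of $H$ and $G$, the colour of $\Min(\bar\gamma/\bar\alpha)$ is therefore $\chi(S\cup\{0\})$ if $\gamma_0$ is new, and $\chi(S)$ otherwise. Since $\gamma_0$ is finite, this is the limit of $\kappa_s$.
\end{proof}

\section{An acceptable numbering without completeness}\label{sec:numbering}

We now predict the output of a reduction that reads many blocks. We eliminate the blocks one at a time, from the right. The colour of a subset of a block records its effect for every possible content of the indices on its left. So the number of colours depends on how many indices precede the block, but not on how many follow it.

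\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\phi_0=\emptyset$ and $\phi_1=\zero$. We divide the remaining indices into consecutive finite \emph{segments} $I_0,I_1,\dots$, and write $r_i=\min I_i$. From left to right, $I_i$ consists of \emph{zones} $Z_{i,0},\dots,Z_{i,i}$ and one last index $z_i$. We let $\phi_{z_i}=\psi_i$, which will make $\phi$ acceptable.

Each zone is divided into consecutive blocks. The zone $Z_{i,e}$ has one block for each index of $I_i$ that lies to the right of $Z_{i,e}$. We write $o(B)$ for the index to which the block $B$ corresponds. For a block $B\subseteq Z_{i,e}$, let $D(B)$ consist of $[0,r_i)$ and the earlier blocks of the same zone. The size of $B$ is
\[
\max\{n_0(r,k),n_1(r,k)\},\qquad\text{where } r=|D(B)|\text{ and }k=3^{2^r}.
\]
This is not circular. Once $r_i$ is known, the size of $Z_{i,e}$ depends only on the sizes of the $Z_{i,e'}$ with $e'>e$, so we can compute these sizes in the order $e=i,\dots,0$. The whole layout is computable.

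The construction will \emph{fill} some zones, by assigning a partial computable function to each of their indices. An assignment is never withdrawn. The indices of a zone that is never filled compute $\emptyset$. By the recursion theorem, we may use an index for $\phi$ during the construction.

\medskip
We also build a c.e.\ set $A$ and a $\Delta^0_2$ set $A^*$. List the following requirements as $R_0,R_1,\dots$.
\begin{enumerate}
\item[(a)] For each partial computable map $\Gamma$ from numbers to truth tables: $\Gamma$ is not a truth-table reduction of $A$ to $\MIN_\phi$.
\item[(b)] For each Turing functional $\Gamma$ and partial computable $u$: $\Gamma$ is not a reduction of $A^*$ to $\MIN_\phi$ with use bounded by $u$.
\item[(c)] As in (a), with $\SD_\phi$ in place of $\MIN_\phi$.
\end{enumerate}
These suffice, because $A$ is many-one reducible to $\emptyset'$ and $A^*$ is many-one reducible to $\emptyset''$.

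When $R_e$ is \emph{started}, it chooses $b\ge e$ so large that no zone in any $I_i$ with $i\ge b$ has been filled. It also chooses distinct fresh witnesses $x_P$, one for each $P\subseteq[0,r_b)$. It then waits until all the tables $\Gamma(x_P)$ are defined, or in case (b), until all the bounds $u(x_P)$ are defined. At stage $s$ we start $R_s$. We then let the least requirement whose wait is over act, if there is one, and start afresh all later requirements up to $R_s$. A requirement acts at most once after each start.

To act, $R_e$ chooses $b'>b$ so that all the queries, or all the use bounds, are below $r_{b'}$. Let $B_1,\dots,B_p$ be the blocks of the zones $Z_{i,e}$ for $b\le i<b'$, from left to right. Put $D_j=D(B_j)$ and $D_{p+1}=[0,r_{b'})$. Note that $D_1=[0,r_b)$ and $D_j\cup B_j\subseteq D_{j+1}$. We define functions $F_j$ from the subsets of $D_{j+1}$ to $\{0,1,\uparrow\}$, for $j=p,\dots,0$.

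Consider first cases (a) and (c). Let
\[
F_p(P)=\Gamma^P(x_{P\cap D_1}).
\]
Given $F_j$ with $j\ge1$, colour each $S\subseteq B_j$ by the function
\[
\chi_j(S)\colon P\mapsto F_j(P\cup S)\qquad(P\subseteq D_j).
\]
There are $3^{2^{|D_j|}}$ possible colours. Apply Proposition~\ref{prop:min} in case (a), and Proposition~\ref{prop:sd} in case (c), to this colouring, the list $\bar\alpha=\langle\phi_d:d\in D_j\rangle$, and $\theta=\phi_{o(B_j)}$. Fill $B_j$ with the resulting list $\bar\gamma$, and let $F_{j-1}$ be the resulting colour. Finally, enumerate $x_P$ into $A$ for each $P$ with $F_0(P)=0$.

In case (b), let $F_{p,s}(P)$ be the value of $\Gamma^P(x_{P\cap D_1})$ if that computation halts within $s$ steps with output $0$ or $1$, and $\uparrow$ otherwise. From $F_{j,s}$ define $\chi_{j,s}$ as above, and apply Proposition~\ref{prop:limit} with the same $\bar\alpha$ and $\theta$. Fill $B_j$ with the resulting list, and let $F_{j-1,s}$ be the resulting sequence of colours. By downward induction on $j$, each sequence $F_{j,s}$ converges. Call its limit $F_j$, and let $\chi_j=\lim_s\chi_{j,s}$. Put $x_P$ in $A^*$ if and only if $F_0(P)=0$. No other numbers belong to $A^*$, so $A^*$ is $\Delta^0_2$.

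\medskip
By the choice of $b$, no zone is filled twice. So $\phi$ is partial computable, and hence acceptable. By induction, each requirement is started finitely often and acts finitely often. Fix $R_e$ and consider its last start. If it never acts afterwards, then $\Gamma$ or $u$ is not total, and $R_e$ is met. Suppose that it acts. Let $X=\MIN_\phi$ in cases (a) and (b), and let $X=\SD_\phi$ in case (c).

\begin{lem}\label{lem:eliminate}
For $1\le j\le p$ we have $F_{j-1}(X\cap D_j)=F_j(X\cap D_{j+1})$.
\end{lem}

\begin{proof}
Let $b\le i<b'$. No requirement before $R_e$ acts after the last start of $R_e$. So by the choice of $b$, the indices of $I_i$ to the left of $Z_{i,e}$ all compute $\emptyset=\phi_0$. Each index of $I_i$ to the right of $Z_{i,e}$ is $o(B)$ for some block $B\subseteq Z_{i,e}$, and its function also has an index in $B$. Neither kind of index belongs to $X$. Hence $X\cap I_i\subseteq Z_{i,e}$, and therefore
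\[
X\cap D_{j+1}=(X\cap D_j)\cup(X\cap B_j).
\]

The indices to the left of $B_j$ that are not in $D_j$ compute $\emptyset$, and $0\in D_j$. So $X\cap B_j$ is exactly $\Min(\bar\gamma/\bar\alpha)$, or $\Sd(\bar\gamma/\bar\alpha)$ in case (c), for the lists used at $B_j$. By the proposition that was applied there, $F_{j-1}=\chi_j(X\cap B_j)$. Evaluating both sides at $X\cap D_j$ gives the lemma.
\end{proof}

Let $P=X\cap D_1$. By the lemma, $F_0(P)=F_p(X\cap[0,r_{b'}))$. If $\Gamma$ were a reduction of the kind forbidden by $R_e$, then by the choice of $b'$ this value would be $\Gamma^X(x_P)$. But we put $x_P$ in $A$, or in $A^*$, if and only if the value is $0$. So $R_e$ is met.
\end{proof}

\section{Kolmogorov numberings}\label{sec:kolmogorov}

The last construction gave almost all indices to the requirements. A Kolmogorov numbering cannot do this, since any list of functions is entitled to a fixed share of the indices below each bound. We now use such a share for coding.

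Fix a Kolmogorov numbering $\phi$. We treat two cases together, letting $(X,Z)$ be either $(\MIN_\phi,\emptyset')$ or $(\SD_\phi,\emptyset)$. We have to show that $Z'\le_\ttr X$. The reduction will use only the numbers
\[
\mu(m)=|X\cap[0,2^m)|.
\]
In the first case, $\mu(m)$ is the number of distinct functions $\phi_i$ with $i<2^m$, and we let $\mu_t(m)$ be the number of distinct restrictions $\phi_i\rest t$ with $i<2^m$. In the second case, $\mu(m)$ is the number of distinct values $\phi_i(0)$ with $i<2^m$, and we let $\mu_t(m)$ be the number of these that have appeared by stage $t$. In both cases $\mu_t(m)$ is $Z$-computable and nondecreasing in $t$, with limit $\mu(m)\le 2^m$.

We consider $Z$-computable constructions that depend uniformly on a parameter $c$. At each time $t$, such a construction \emph{requests} finitely many numbers $m\ge c$, and it never requests a number twice.

\begin{lem}\label{lem:request}
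For any such family of constructions, the following holds for all sufficiently large even $c$. If construction $c$ requests $m$ at time $t$, then
\[
\mu(m)\ge\mu_t(m)+2^{m-c}.
\]
\end{lem}

\begin{proof}
For $c=2d$, $m\ge c$ and $p<2^{m-c}$, let
\[
i(c,m,p)=2^d\bigl(2(2^{m-c}+p)+1\bigr).
\]
This number determines $c$, $m$ and $p$, and it is less than $2^{m-d+2}$. We will define a partial computable $\eta$ of two variables. For some constant $C$, each $\eta_{i(c,m,p)}$ then has a $\phi$-index of at most $C2^{m-d+2}$. This is less than $2^m$ if $c$ is large.

In the second case, $\eta_{i(c,m,p)}$ waits until construction $c$ requests $m$, say at time $t$. On input $0$ it then outputs the $p$th number that is not among the $\mu_t(m)$ values seen so far. The inequality follows.

In the first case, fix $c$ and $m$, and let $Q(t)$ say that construction $c$ requests $m$ at time $t$. The limit lemma gives, uniformly, a computable approximation $Q(t,s)$. Let $\lambda_s$ be the least $\lambda$ for which some $t\le\lambda$ satisfies $Q(t,s')$ for all $s'$ with $\lambda\le s'\le s$. The sequence $\lambda_s$ is computable and nondecreasing. If $m$ is requested at time $t$, then $\lambda_s$ has a finite limit $\lambda$, and $\lambda\ge t$ because $t$ is unique. Define
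\[
\eta_{i(c,m,p)}=\bigcup_s\zero\rest(\lambda_s+p).
\]
If $m$ is requested at time $t$, then these are $2^{m-c}$ distinct finite functions, each of which extends $\zero\rest t$. For large $c$, the function $\zero$ also has an index below $2^c\le2^m$. So one of the $\mu_t(m)$ restrictions is shared by at least $2^{m-c}+1$ distinct functions with indices below $2^m$. Again the inequality follows.
\end{proof}

The number $\mu(m)$ can also rise without a request, and this may spoil a coded bit. When that happens, we move the coding to numbers that have risen and have not yet been requested. Only boundedly many moves are possible. The final location of each part of the code therefore has a short name, which can be stored in the preceding part.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We describe construction $c$. Let $J=2^c+1$, and choose $w$ so that $W=2^w-1$ is at least $1+Jw$. Divide the numbers $m\ge c$ into consecutive \emph{banks} $0,1,2,\dots$ of $W^J$ numbers each. Label the members of each bank by the sequences in $\{1,\dots,W\}^J$. For a sequence $\nu$ of length at most $J$, \emph{group} $\nu$ of a bank consists of the members whose labels extend $\nu$. Say that $m$ has \emph{reached level} $j$ at time $t$ if $\mu_t(m)\ge j2^{m-c}$. No number ever reaches level $J$.

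Bank $n$ has a \emph{state} $\nu_n$, a sequence that is initially empty and changes only by extension. It also has a \emph{message} of $W$ bits, numbered $1,\dots,W$. The first bit says whether $n$ has entered $Z'$, in a fixed $Z$-computable enumeration. It is followed by the entries of $\nu_{n+1}$, each written with $w$ bits, and then by zeros. The entries are nonzero, so the message determines $\nu_{n+1}$. A bit of a message never changes from $1$ to $0$.

At time $t$ we update the messages, and then do the following in each bank $n\le t$.
\begin{enumerate}
\item For each $a$ such that bit $a$ of the message is $1$, request all members of group $\nu_na$ that have not yet been requested.
\item Suppose that for some $a$, bit $a$ of the message is $0$ and all members of group $\nu_na$ have reached level $|\nu_n|+1$. Then replace $\nu_n$ by $\nu_na$, for the least such $a$.
\end{enumerate}

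Two facts hold whenever the state of a bank becomes $\nu$. First, all members of group $\nu$ have reached level $|\nu|$. In particular $|\nu|<J$, so the construction is well defined. Second, no member of group $\nu$ has yet been requested. This follows by induction: if the state moves from $\nu$ to $\nu a$, then bit $a$ has always been $0$, so no member of group $\nu a$ was requested while the state was $\nu$.

Fix $c$ as in Lemma~\ref{lem:request}. Each state changes fewer than $J$ times, so all states and messages settle. From now on we refer to their final values. We claim that bit $a$ of the message of bank $n$ is $1$ if and only if
\begin{equation}\label{eq:decode}
\mu(m)\ge(|\nu_n|+1)2^{m-c}\quad\text{for all $m$ in group $\nu_na$ of bank $n$.}
\end{equation}
Suppose that the bit is $1$. By the two facts, each $m$ in this group was requested at a time when it had reached level $|\nu_n|$. So~\eqref{eq:decode} follows from Lemma~\ref{lem:request}. Suppose instead that the bit is $0$. If~\eqref{eq:decode} held, then at some late time all members of the group would have reached level $|\nu_n|+1$, and the state would change again. This proves the claim.

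The reduction is given $c$ and the final state $\nu_0$ as finite data. On input $n$ it reads $X$ below $2^m$, where $m$ is the last member of bank $n$. From $\nu_0$ and~\eqref{eq:decode} it recovers the message of bank $0$, and hence $\nu_1$. It continues in this way to the message of bank $n$, whose first bit is $Z'(n)$. On an oracle for which some decoded state has length $J$ or more, it outputs $0$. The queries are computable from $n$ and the procedure halts on every oracle, so $Z'\le_\ttr X$. The reverse reductions were noted in the introduction.
\end{proof}

\end{document}
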